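\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\sG}{\mathscr G}
\newcommand{\cc}{\mathbf c}
\newcommand{\bchi}{\boldsymbol\chi}
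\newcommand{\BK}{\mathrm{Sel}_{\mathrm{BK}}}
\newcommand{\Str}{\mathrm{Sel}_{\mathrm{str}}}
\newcommand{\DdR}{\mathbf D_{\mathrm{dR}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Toric periods and anticyclotomic twists]{Toric periods and anticyclotomic twists of modular forms at non-split primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a newform of even weight $k$ and let $\chi$ be an anticyclotomic Hecke character of infinity type $(-j,j)$ with $|j|\ge k/2$, in the definite setting. For every prime $p$ that does not split in the imaginary quadratic field, we show that the Bloch--Kato Selmer group of the twist of $f$ by $\chi$ has odd dimension, at most one plus twice the order of vanishing at $\chi$ of a theta element. Nothing is assumed about the size of $p$, the slope of $f$ or the image of its Galois representation. As a consequence, the dimension is one for all but finitely many such $\chi$ of given tame conductor.
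\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f\in S_k(\Gamma_0(N))$ be a newform of even weight, with automorphic representation $\pi$, and let $K$ be an imaginary quadratic field. Let $\chi$ be a Hecke character of $K$ of infinity type $(-j,j)$ which is anticyclotomic, that is, trivial on the id\`eles of $\Q$. For a place $v$ of $\Q$, put $\epsilon_v=+1$ if $\Hom_{K_v^\times}(\pi_v\otimes\chi_v,\C)\ne0$, and $\epsilon_v=-1$ otherwise. By the theorem of Tunnell and Saito \cite{Tun83,Sai93}, the sign of the functional equation of $L(f/K,\chi,s)$ is $\prod_v\epsilon_v$. One has $\epsilon_\infty=+1$ exactly when $|j|\ge k/2$.

Fix a prime $p$ and a large finite extension $E$ of $\Q_p$, with ring of integers $\cO$. Write $V_f$ for the dual of Deligne's representation, $\hat\chi$ for the $p$-adic avatar of $\chi$, and
\[
V_{f,\chi}=V_f(1-k/2)\otimes\hat\chi^{-1}.
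\]
When the sign is $-1$, one expects the Bloch--Kato Selmer group $\BK(K,V_{f,\chi})$ to have odd dimension, and usually dimension one. For $|j|\ge k/2$ and $p$ inert, Marannino \cite[Theorem 1.2]{Mar25} obtained the criterion
\begin{equation}\label{eq:Mar}
\chi^-\big(\Theta^{\mathrm{Heeg}}_\infty(f,\chi_t)\big)\ne0\quad\Longrightarrow\quad\dim_E\BK(K,V_{f,\chi})=1 .
\end{equation}
The number on the left is the value at $\hat\chi$ of the theta element of Bertolini--Darmon and Chida--Hsieh \cite{CH18}. In that theorem $N$ is squarefree with an odd number of inert prime factors, $p\nmid 6Nh_K$, and $p>\max\{k-2,j+1\}$. The form $f$ is ordinary, has big image, and is residually irreducible and $p$-distinguished. The conductor of $\chi$ is prime to $pN$ and is a product of split primes, subject to a further condition. The proof appeals to forthcoming work of Jetchev, Nekov\'a\v r and Skinner.

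\subsection{Main results}
We keep only the following hypotheses.

\begin{ass}\label{ass}
\begin{enumerate}[(i)]
\item The prime $p$ does not split in $K$.
\item (Definite setting.) We have $|j|\ge k/2$, $\prod_v\epsilon_v=-1$ and $\epsilon_p=+1$.
\end{enumerate}
\end{ass}

The condition $\epsilon_p=+1$ is automatic when $p\nmid N$. By (ii), the finite places with $\epsilon_v=-1$ are the ramified primes of a definite quaternion algebra $B$, which is split at $p$ and contains $K$.

Let $\Gamma^-$ be the Galois group of the anticyclotomic $\Z_p$-extension of $K$. We write $\cO[\![\Gamma^-]\!]=\cO[\![X]\!]$ and use $X$ to parametrise the twists of $\hat\chi$ by characters of $\Gamma^-$, so that $X=0$ is $\hat\chi$ itself. By a \emph{theta element} we mean the toric period $\Theta\in E[\![X]\!]$ of a family of $p$-adic automorphic forms on $B$ with the Hecke eigenvalues of $f$ (Definition \ref{def:theta}). The element in \eqref{eq:Mar} is of this kind, and so is its unbounded analogue when $p\nmid N$ and $f$ is not ordinary (Section \ref{sec:finiteslope}).

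\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, the following hold.
\begin{enumerate}[(i)]
\item The dimension of $\BK(K,V_{f,\chi})$ is odd.
\item For every theta element $\Theta$,
\[
\dim_E\BK(K,V_{f,\chi})\le 1+2\ord_{X=0}\Theta .
\]
In particular, $\Theta(0)\neq0$ implies $\dim_E\BK(K,V_{f,\chi})=1$.
\item There is a non-zero theta element in $\cO[\![X]\!]$.
\end{enumerate}
\end{theorem}

So \eqref{eq:Mar} holds without its technical hypotheses, and it is the first case of a bound valid for every order of vanishing. The prime $p$ may be $2$ or $3$, and may ramify in $K$. The form $f$ may have complex multiplication, be residually reducible, or be supercuspidal at $p$.

\begin{corollary}\label{cor:generic}
Fix $f$, $K$, $p$ and an integer $c\ge1$. Among the characters $\chi$ of conductor dividing $cp^\infty$ that satisfy Assumption \ref{ass}, with $j$ allowed to vary, all but finitely many have $\dim\BK(K,V_{f,\chi})=1$.
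\end{corollary}

The proof does not use diagonal cycles. In Section \ref{sec:ES} we raise the level of $p$-adic automorphic forms at primes whose Frobenius is close to complex conjugation. Such primes exist whatever the Galois image is. The resulting classes bound the strict Selmer group, and for this we need no information about them at $p$. Section \ref{sec:L} constructs theta elements and proves a non-vanishing result. Section \ref{sec:parity} shows that the Selmer rank changes parity when $|j|$ passes $k/2$. Section \ref{sec:proof} combines these results.

\subsection{Relation with previous works and open questions}
The closest results are \cite{Mar25} and the theorem of Castella and Do \cite{CD23} on which it builds. The latter treats split ordinary primes under residual hypotheses, and includes the lower bound $\dim\ge1$. For ordinary $f$, divisibilities in the definite main conjecture give another route to upper bounds; see \cite{BD05,CH15,LPV26}, where residual hypotheses are imposed. Two recent papers weaken the conditions at $p$ in neighbouring problems: \cite{MZ26} treats non-ordinary forms of weight two in the indefinite setting, and \cite{BS26} treats rank zero at split primes of any reduction type.

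Our Euler system is a variant of that of Bertolini and Darmon \cite{BD05}, and the induction follows theirs and Howard's \cite{How06}. The passage to weight two modulo $p^n$ is taken from \cite{CH15}. Level raising up to a bounded error, by means of the argument of \cite{BLR91}, is due to Nekov\'a\v r \cite{Nek12}, and the use of ultrafilters to Sweeting \cite{Swe20}. The auxiliary rank zero result, Theorem \ref{thm:rank0}, is in the line of \cite{Nek12,Chi17}. The non-vanishing argument is that of Vatsal and Cornut \cite{Vat02,Cor02}. The study of parity in families goes back to Nekov\'a\v r \cite{Nek06}; see also \cite{KMR13,PX14}, and \cite{BKNO25} for local signs in rank two.

We do not prove the converse of \eqref{eq:Mar}, nor equality in Theorem \ref{thm:main}(ii) for the best choice of $\Theta$. These would require non-vanishing results for $p$-adic regulators. We do not relate $\Theta(0)$ to $L'(f/K,\chi,k/2)$, and we claim no interpolation formula for the element in (iii). The case $\epsilon_p=-1$ is not treated.

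\section{Galois representations and Shimura curves}

Throughout, $p$ does not split in $K$, and $E$ is enlarged when necessary. In this section and the next, $j$ is any integer and $B$ is any definite quaternion algebra that contains $K$ and is split at $p$. Let $\Sigma$ be a finite set of primes containing those that divide $2pND_K$ or the conductor of $\chi$. We may enlarge it freely. Fix a complex conjugation $\cc\in G_\Q$.

\subsection{Galois representations}
Let $\rho$ be the action of $G_\Q$ on $V=V_f(1-k/2)$. It is absolutely irreducible, its determinant is cyclotomic, and an arithmetic Frobenius at $q\notin\Sigma$ has trace $\lambda_q=a_q(f)q^{1-k/2}$. Its Hodge--Tate weights are $k/2$ and $1-k/2$.

By Shapiro's lemma we may replace $V_{f,\chi}$ by the symplectic representation $W_\chi=V\otimes\Ind_K^\Q\hat\chi$. In particular $\chi$ and $\chi^{-1}$ have isomorphic Selmer groups. By local--global compatibility \cite{Car86b,Sai97} and the Ramanujan bound, the Weil--Deligne representations of $W_\chi$ are pure of weight $-1$. It follows that
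\begin{equation}\label{eq:pure}
\begin{gathered}
H^*(\Q_q,W_\chi)=0\quad(q\ne p),\qquad H^0(\Q_p,W_\chi)=H^2(\Q_p,W_\chi)=0,\\
\dim H^1(\Q_p,W_\chi)=4,\qquad H^1_e=H^1_f=H^1_g\ \text{ has dimension }2 .
\end{gathered}
\end{equation}
Let $\Str(K,V_{f,\chi})$ be the subspace of $\BK(K,V_{f,\chi})$ of classes that are trivial at $p$. Then
\begin{equation}\label{eq:plus2}
\dim\BK(K,V_{f,\chi})\le\dim\Str(K,V_{f,\chi})+2 .
\end{equation}

\begin{lemma}\label{lem:gal}
\begin{enumerate}[(i)]
\item Some $\zeta\in G_K$ fixes every ring class field of $K$ and acts on $V$ by a scalar $u\ne1$.
\item If $\hat\chi^4\ne1$, the $G_K$-modules $V\otimes\hat\chi$ and $V\otimes\hat\chi^{-1}$ have no common constituent.
\item There is a non-zero $d_0\in\cO$ with the following property. If $g+\det\rho(g)g^{-1}$ acts as $\tr\rho(g)$ on a right $\cO[G_\Q]$-module for all $g\in G_\Q$, then that module is killed by $d_0\ker(\rho\colon\cO[G_\Q]\to\End V)$.
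\end{enumerate}
\end{lemma}

\begin{proof}
(i) The Lie algebra of $\rho(G_\Q)$ is reductive and the trace is non-zero on it. So it has a central element of non-zero trace. This element has finitely many $G_\Q$-conjugates, and their sum is a non-zero scalar by Schur's lemma. Hence some $\tau\in G_K$ acts by a scalar of infinite order. Take $\zeta=\tau\cc\tau\cc$.

(ii) If $V|_{G_K}$ is irreducible, compare determinants. Otherwise $V|_{G_K}=\psi\oplus\psi^\cc$, and a common constituent forces $\hat\chi^2=1$ or $\hat\chi^{\pm2}=\psi/\psi^\cc$. The second is impossible because $\psi/\psi^\cc$ has odd Hodge--Tate weights.

(iii) Extend $\bar g=\det\rho(g)g^{-1}$ to an anti-involution of $\cO[G_\Q]$. Modulo the annihilator of the module we have $a+\bar a\equiv\tr\rho(a)$ for all $a$. Let $b\in\ker\rho$. The relations for $b$ and $ba$ give $ba\equiv\bar ab$. Hence $bxy\equiv\bar y\bar xb\equiv byx$, so $bw\equiv0$ for $w=xy-yx$. Also $\bar w\equiv-w$, so $2w^2\equiv\tr\rho(w^2)$. By absolute irreducibility we can choose $x,y$ such that $d_0=\tr\rho(w^2)$ is non-zero.
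\end{proof}

\subsection{$p$-adic automorphic forms}\label{sec:forms}
Let $\bG=B^\times/\Q^\times$ and $\bT=K^\times/\Q^\times$, as algebraic groups. Put $[\bG]=\bG(\Q)\backslash\bG(\A_f)$, and define $[\bT]$ likewise. Both spaces are compact. Fix a compact open subgroup $U^p=\prod_{q\ne p}U_q$. For $q\notin\Sigma$ we take $U_q$ to be the image of the units of a maximal order containing $\cO_K$. We require that one factor be torsion-free, and that $\hat\chi$ factor through
\[
\sG=[\bT]/(U^p\cap\bT(\A_f^p))=\mathrm{Gal}(K_\infty/K).
\]
The extension $K_\infty/K$ is unramified outside $\Sigma$, and inert primes $\ell\notin\Sigma$ split completely in it. The torsion subgroup $\Delta$ of $\sG$ is finite, and $\sG/\Delta=\Gamma^-$. Let
\[
\bchi\colon\sG\to\cO[\![X]\!]^\times
\]
be the product of $\hat\chi$ and the tautological character of $\Gamma^-$.

Let $H_n\subset\bT(\Q_p)$ be the image of $(\Z_p+p^n\cO_{K_p})^\times$. Put $H=H_{n_0}$, with $n_0\geq1$ so large that $H\cong\Z_p$. It embeds in $\Gamma^-$ with finite index.

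\begin{defi}\label{def:theta}
An \emph{eigenfunction} is a continuous function $\varphi$ on $[\bG]/U^p$ with $T_q\varphi=\lambda_q\varphi$ for all $q\notin\Sigma$. Here $T_q$ is the sum over the $q+1$ neighbours. A \emph{family} is a series $\Phi=\sum_i\varphi_iX^i$ of $E$-valued eigenfunctions such that
\begin{equation}\label{eq:equiv}
\Phi(gh)=\bchi(h)^{-1}\Phi(g)\qquad(h\in H).
\end{equation}
A \emph{theta element} is the period
\[
P(\Phi)=\sum_{a\in\sG/H}\bchi(a)\Phi(a)\in E[\![X]\!]
\]
of a family, for some choice of $\Sigma$, $U^p$ and $H$.
\end{defi}

Shrinking $U^p$ or $H$ multiplies $P(\Phi)$ by a positive integer.

Classical forms give eigenfunctions as follows. Put $k_0=k/2-1$ and $\cV=\mathrm{Sym}^{2k_0}(E^2)\otimes\det^{-k_0}$. We view the vectors of the Jacquet--Langlands transfer $\pi^B$ as smooth functions $\phi\colon\bG(\A_f)\to\cV^*$ with $\phi(\gamma g)=\gamma\phi(g)$ for $\gamma\in\bG(\Q)$. For $v\in\cV$, the function
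\begin{equation}\label{eq:classical}
\varphi_v(g)=\langle g_pv,\phi(g)\rangle
\end{equation}
is an eigenfunction. The complex automorphic forms are given by the same formula with $g_\infty$ in place of $g_p$. So if the toric period against $\chi$ is non-zero on $\pi^B$, we can choose $\phi$, $v$ and $H$ such that $H$ fixes $\phi$ and
\begin{equation}\label{eq:period}
hv=\hat\chi(h)^{-1}v\quad(h\in H),\qquad\sum_{a\in\sG/H}\hat\chi(a)\varphi_v(a)\ne0 .
\end{equation}

Finally, fix a prime $q_1\notin\Sigma$ which is a square in $\Z_q^\times$ for all $q\in\Sigma$, and put
\[
\eta=T_{q_1}-q_1-1,\qquad\eta_f=\lambda_{q_1}-q_1-1\ne0 .
\]
A uniformiser at $q_1$ is trivial in $\Q_{>0}\backslash\A_f^\times/\A_f^{\times2}\Nrd(U^p)$. Hence $T_{q_1}$ preserves the fibres of the reduced norm to this group. For the same reason it preserves each geometric component of the Shimura curves used below, and $\eta$ kills their $H^0$ and $H_0$.

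\subsection{Shimura curves and their reductions}\label{sec:curves}
Let $B'\supset K$ be an indefinite division quaternion algebra, with group $\bG'=B'^\times/\Q^\times$. Let $U'=\prod U'_q$ be a level with a torsion-free factor. The Shimura curve $Y$ is smooth and projective over $\Q$, and
\[
Y(\C)=\bG'(\Q)\backslash(\C-\mathbb R)\times\bG'(\A_f)/U'.
\]
Let $J=\mathrm{Pic}^0(Y)$, on which correspondences act covariantly. For $a\in\bT(\A_f)$ let $x(a)=[z_0,a]$, where $z_0$ is a fixed point of $\bT(\Q)$. Of the two fixed points, we choose the one for which Shimura reciprocity reads $\mathrm{rec}(b)x(a)=x(ba)$.

Let $\ell$ be a prime inert in $K$, and fix $\bar\Q\subset\bar\Q_\ell$. Let $B''\supset K$ be the definite algebra obtained from $B'$ by changing the invariants at $\ell$ and $\infty$, with group $\bG''$. There is an isomorphism $B'\otimes\A_f^\ell\cong B''\otimes\A_f^\ell$, equal to the identity on $K$, for which the following statements hold. They are compatible with changes of level and Hecke operators away from $\ell$.

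\begin{itemize}
\item[(U)] (\v Cerednik--Drinfeld; \cite{BC91}, \cite[\S1]{Nek12}.) Suppose that $\ell$ ramifies in $B'$ and that $U'_\ell$ is the whole compact group $\bG'(\Q_\ell)$. Then, over $\Q_\ell$,
\[
Y^{\mathrm{an}}=\bG''(\Q)\backslash\Omega\times\bG''(\A_f^\ell)/U'^\ell,
\]
where $\Omega$ is Drinfeld's half plane. The usual unramified twist is absent because we have divided by a uniformiser of $B'_\ell$. Moreover $x(a)=[z_\ell,a^\ell]$, where $z_\ell\in\Omega(K_\ell)$ is fixed by $\bT(\Q_\ell)$.
\item[(S)] (\cite[\S11]{Car86a}, \cite[\S3]{CV05}.) Suppose that $\ell$ is unramified in $B'$ and that $U'_\ell$ is hyperspecial and contains $\bT(\Q_\ell)$. Then $Y$ has good reduction at $\ell$. Its supersingular points form the set $[\bG'']/U'^\ell\cO_{B''_\ell}^\times$, on which Frobenius acts by a uniformiser of $B''_\ell$. They are therefore defined over $\F_{\ell^2}$. The point $x(a)$ reduces to a point lying above $a\in[\bG'']/U'^\ell\bG''(\Q_\ell)$.
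\end{itemize}

The normalisation of the CM points is obtained as follows. At infinite level away from $\ell$, the point $x(1)$ is fixed by $\bT(\Q)\subset\bG'(\A_f^\ell)$. In either description this yields an embedding $K\to B''$. By Skolem--Noether we can change the isomorphism by an inner automorphism so that this embedding is the given one and $x(1)$ has ad\`elic coordinate $1$.

In case (U), $Y$ is a disjoint union of Mumford curves over $\Q_\ell$. Its dual graph $\mathscr Y$ has vertex set $[\bG'']/U'^\ell U''_\ell$, where $U''_\ell$ is the hyperspecial subgroup containing $\bT(\Q_\ell)$. Its Laplacian is $\ell+1-T_\ell$, and $x(a)$ reduces to the vertex $a$. Put $\mathcal Z=H_1(\mathscr Y,\Z)$. By Manin and Drinfeld \cite{MD73}, $J(\bar\Q_\ell)=\Hom(\mathcal Z,\bar\Q_\ell^\times)/\mathcal Z$. This gives a Hecke-equivariant exact sequence of $G_{\Q_\ell}$-modules
\begin{equation}\label{eq:toric}
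0\to\Hom(\mathcal Z,\mu_{p^n})\to J[p^n]\to\mathcal Z/p^n\to0,
\end{equation}
whose first term we call the \emph{toric part}. A point of $J(K_\ell)$ lifts to $\Hom(\mathcal Z,K_\ell^\times)$, so it has a Kummer cocycle with values in the toric part. Suppose that the point is the class of a divisor supported on points from $\Omega(K_\ell)$, whose reduction is the boundary of a $1$-chain $\gamma$. Then it has a lift whose valuation is
\begin{equation}\label{eq:MD}
\pm(\gamma,\cdot)\colon\mathcal Z\to\Z .
\end{equation}
Here the edges are orthonormal for $(\ ,\ )$, and the sign is universal.

\section{The construction of the Euler system}\label{sec:ES}

In this section we assume $\hat\chi^4\ne1$. Put $R_t=\cO[X]/(X^t)$, so that $R_0=0$ and $R_1=\cO$. Fix a non-principal ultrafilter on the positive integers. The words ``for almost all $n$'' and all limits in $n$ refer to it. Thus a sequence of elements of $R_t/p^n$ has a limit in $R_t$.

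\subsection{Kolyvagin primes}
Let $\cO_\rho=\rho(\cO[G_\Q])$, an order in $\End V$. Choose non-zero linear forms $e_\pm$ on $V$ with $e_\pm\circ\cc=\pm e_\pm$. Let $L\subset V$ be the lattice dual to $e_-\cO_\rho$, and scale $e_+$ so that it is integral on $L$. Then
\[
\langle x,y\rangle=e_-(x)e_+(y)-e_+(x)e_-(y)
\]
is a Galois-equivariant pairing $L\times L\to\cO(1)$.

\begin{defi}
An \emph{$n$-Kolyvagin prime} is a prime $\ell\notin\Sigma\cup\{q_1\}$ inert in $K$, together with an embedding $\bar\Q\subset\bar\Q_\ell$ and a Frobenius lift $F_\ell\in G_{\Q_\ell}$, such that $\rho(F_\ell)\equiv\rho(\cc)\bmod p^n\cO_\rho$.
\end{defi}

For such a prime, $\ell+1\equiv\lambda_\ell\equiv0\bmod p^n$. Let $M=L\otimes R_t(\bchi^{\pm1})$. Since $G_{K_\ell}$ acts trivially on $M/p^n$, a class $c\in H^1(K,M/p^n)$ restricts to a homomorphism on $G_{K_\ell}$. Put
\[
v_\ell(c)=e_+c(F_\ell^2)\in R_t/p^n .
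\]
We fix a generator of $\Z_p(1)$ and let $\sigma_\ell$ be an element of inertia at $\ell$ that maps to it.

\begin{lemma}\label{lem:cheb}
For each $n$, let $c_n\in H^1(K,M/p^n)$ and let $Q_n$ be a finite set of primes. At least one of the following holds.
\begin{enumerate}[(a)]
\item There are $n$-Kolyvagin primes $\ell_n\notin Q_n$ with $\lim v_{\ell_n}(c_n)\ne0$.
\item For each $m$, the image of $(u-1)c_n$ in $H^1(K,M/p^m)$ is zero for almost all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal N=G_{K_\infty}\cap\ker\rho$, a normal subgroup of $G_\Q$. Each $c_n$ restricts to a $G_K$-equivariant homomorphism on $\mathcal N$. Let $Z\subset M[1/p]^{\oplus2}$ be the $E$-span of the pairs
\[
\big(\lim c_n(\tau_n),\ \lim c_n(\cc\tau_n\cc)\big),\qquad\tau_n\in\mathcal N .
\]
It is stable under $G_K$, where $g$ acts on the second factor as $\cc g\cc$. By Lemma \ref{lem:gal}(ii) the two factors have no common constituent, so $Z=Z_1\oplus Z_2$.

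Given $\tau_n$, Chebotarev's theorem provides an $n$-Kolyvagin prime $\ell_n\notin Q_n$ with $F_{\ell_n}$ so close to $\tau_n\cc$ that $c_n(F_{\ell_n}^2)=c_n(\tau_n)+c_n(\cc\tau_n\cc)$. If (a) fails, then $e_+(x+y)=0$ for all $(x,y)\in Z$, and so $e_+(Z_1)=0$.

Suppose $Z_1\ne0$. A non-zero graded piece of $Z_1$ for the $X$-adic filtration is then the line $\ker e_+\subset V$. This line would be stable under $G_K$ and $\cc$, which contradicts irreducibility. So $Z_1=0$.

As the $\tau_n$ are arbitrary, for each $m$ the homomorphism $c_n|_{\mathcal N}$ vanishes modulo $p^m$ for almost all $n$. Then $c_n\bmod p^m$ is inflated from $H^1(G_K/\mathcal N,M/p^m)$. This group is killed by $u-1$, since $\zeta$ is central in $G_K/\mathcal N$.
\end{proof}

\subsection{The explicit reciprocity laws}
Fix $n$ and $t$, and put $A=R_t/p^n$. Let $Q$ be a finite sequence of distinct $n$-Kolyvagin primes. Starting from $(B,U^p)$ and adding one prime at a time, Section \ref{sec:curves} gives an algebra $B_Q\supset K$, with group $\bG_Q$, and a level $U_Q^p$. The finite ramified primes of $B_Q$ are those of $B$ and those in $Q$. The level is $\bG_Q(\Q_\ell)$ at $\ell\in Q$, and is transported from $U^p$ elsewhere. Below, $U_p$ is a sufficiently small level at $p$ normalised by $H$.

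If $|Q|$ is even, a \emph{form of level $Q$} is a function $\varphi\colon[\bG_Q]/U_Q^pU_p\to A$ that satisfies \eqref{eq:equiv} and has $T_q\varphi=\lambda_q\varphi$ for $q\notin\Sigma\cup Q$. Its period $P(\varphi)\in A$ is defined as before.

If $|Q|$ is odd, let $J_Q$ be the Jacobian of the Shimura curve of level $U_Q^pU_p$. A \emph{parametrisation of level $Q$} is a $G_\Q$-equivariant homomorphism $\xi\colon J_Q[p^n]\to L\otimes A$ such that $\xi T_q=\lambda_q\xi$ for $q\notin\Sigma\cup Q$ and $\xi h_*=\bchi(h)^{-1}\xi$ for $h\in H$. It need not be surjective.

A parametrisation gives a cohomology class. The divisor $\eta x(a)$ defines a point of $J_Q(K_\infty)$. With $\delta$ the Kummer map, put
\[
\kappa_\infty=\sum_{a\in\sG/H}\bchi(a)\,\xi_*\delta(\eta x(a))\in H^1(K_\infty,L\otimes A(\bchi)).
\]
The summands depend only on $a$ modulo $H$, and the sum is $\sG$-invariant by Shimura reciprocity. The group $H^0(K_\infty,L\otimes A)$ is killed by $u-1$. So, by inflation--restriction, we can choose
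\[
\kappa(\xi)\in H^1(K,L\otimes A(\bchi))\quad\text{restricting to }(u-1)\kappa_\infty .
\]
This class is unramified outside $\Sigma\cup Q$. For $\ell\in Q$, the element $F_\ell$ acts as $-1$ on the toric part in \eqref{eq:toric}, while $e_+F_\ell=e_+$ on $L\otimes A$. Therefore
\begin{equation}\label{eq:ordinary}
2e_+\kappa(\xi)(\sigma_\ell)=0\qquad(\ell\in Q).
\end{equation}

\begin{proposition}[First reciprocity law]\label{prop:first}
Let $\varphi$ be a form of level $Q$ and let $\ell\notin Q$ be an $n$-Kolyvagin prime. There is a parametrisation $\xi_\varphi$ of level $(Q,\ell)$ such that
\[
e_-\kappa(\xi_\varphi)(\sigma_\ell)=\pm C_1P(\varphi),\qquad C_1=4d_0\eta_f(u-1).
\]
\end{proposition}

\begin{proof}
Let $J=J_{(Q,\ell)}$. By (U), $\varphi$ is a function on the vertices of $\mathscr Y$. It is harmonic because $\ell+1-\lambda_\ell=0$ in $A$. So its coboundary $d\varphi$ is a cycle, that is, an element of $\mathcal Z\otimes A$. It thus defines an $A$-valued homomorphism on the toric part of $J[p^n]$. The operator $1-F_\ell$ maps $J[p^n]$ to the toric part, and we put
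\[
\psi=d\varphi\circ(1-F_\ell)\colon J[p^n]\to A .
\]
Then $\psi F_\ell=-\psi$, and $\psi=2\,d\varphi$ on the toric part.

Let $\mathcal M\subset\Hom(J[p^n],A)$ be the submodule on which $T_q$ acts as $\lambda_q$ for $q\notin\Sigma\cup Q\cup\{\ell\}$ and $H$ acts through $\bchi^{-1}$. Hecke correspondences induce coverings of graphs, so they commute with $d$. Hence $\psi\in\mathcal M$. By the Eichler--Shimura relation and Chebotarev's theorem, Lemma \ref{lem:gal}(iii) applies to $\mathcal M$. Since $F_\ell-\cc\in p^n\cO[G_\Q]+\ker\rho$, we get $d_0\psi(1-\cc)=2d_0\psi$.

If $b\in\cO[G_\Q]$ and $e_-\rho(b)=0$, then $(1-\cc)b\in\ker\rho$, and so $2d_0\psi b=0$. Hence $e_-\rho(b)\mapsto2d_0\psi b$ is a well-defined homomorphism $e_-\cO_\rho\to\mathcal M$ of right $\cO[G_\Q]$-modules. By the definition of $L$, it amounts to a parametrisation $\xi_\varphi$ with $e_-\xi_\varphi=2d_0\psi$.

Let $\gamma$ be a chain whose boundary is the reduction of $\eta x(a)$. By \eqref{eq:MD},
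\[
\psi\big(\delta(\eta x(a))(\sigma_\ell)\big)=\pm2(\gamma,d\varphi)=\pm2(\eta\varphi)(a)=\pm2\eta_f\varphi(a).
\]
Multiplying by $2d_0(u-1)\bchi(a)$ and summing over $a$ gives the formula.
\end{proof}

\begin{rmk}\label{rmk:linear}
The construction of the map $\xi_\varphi$ does not use \eqref{eq:equiv}. It is linear in $\varphi$ and commutes with right translation by the normaliser of $U_p$.
\end{rmk}

\begin{proposition}[Second reciprocity law]\label{prop:second}
Let $\xi$ be a parametrisation of level $Q$ and let $\ell\notin Q$ be an $n$-Kolyvagin prime. There is a form $\varphi$ of level $(Q,\ell)$ with $(u-1)P(\varphi)=v_\ell(\kappa(\xi))$.
\end{proposition}

\begin{proof}
For a supersingular point $w$ modulo $\ell$ we have $\eta w\in J_Q(\F_{\ell^2})$. Put
\[
\varphi(w)=e_+\xi\big(\delta(\eta w)(F_\ell^2)\big).
\]
This does not depend on the choice of Kummer cocycle, because $F_\ell^2$ acts trivially on $L\otimes A$. It is invariant under Frobenius, because $\xi$ commutes with $F_\ell$ and $e_+F_\ell=e_+$. By (S), $\varphi$ is a function on $[\bG_{(Q,\ell)}]/U^p_{(Q,\ell)}U_p$. It inherits from $\xi$ its behaviour under $T_q$ and $H$. Since $x(a)$ reduces to a point above $a$, we have $P(\varphi)=e_+\kappa_\infty(F_\ell^2)$.
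\end{proof}

\subsection{Bounding the strict Selmer group}

\begin{theorem}\label{thm:strict}
Every theta element $\Theta$ satisfies $\dim\Str(K,V_{f,\chi})\le2\ord_{X=0}\Theta$.
\end{theorem}

\begin{proof}
Write $S=\Str(K,V_{f,\chi})$. A \emph{system of type $(r,t)$} consists, for each $n$, of a sequence $Q_n=(\ell_{1,n},\dots,\ell_{2r,n})$ of $n$-Kolyvagin primes and an $R_t/p^n$-valued form $\varphi_n$ of level $Q_n$, such that $P=\lim P(\varphi_n)$ is non-zero in $R_t$. There is no system with $t=0$.

Suppose that $\Theta=P(\Phi)$ has finite order $t_0$. By compactness, a non-zero multiple of $\Phi\bmod X^{t_0+1}$ has values in $R_{t_0+1}$. Its reductions modulo $p^n$ form a system of type $(0,t_0+1)$. It therefore suffices to prove the following claim and to apply it for $r=0,\dots,t_0$.

\emph{If there is a system of type $(r,t)$ and $\dim S>2r$, then there is a system of type $(r+1,t-1)$.}

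The maps $s\mapsto\lim v_{\ell_{i,n}}(s)$ on integral classes extend to $2r$ linear forms on $S$. Choose $s\ne0$ in their common kernel. After scaling, $s$ is a class in $H^1(G_{K,\Sigma},L(\hat\chi^{-1}))$ that is trivial at all places above $\Sigma$. It is not torsion, so Lemma \ref{lem:cheb} gives primes $\ell_n\notin Q_n$ with $\lim v_{\ell_n}(s)\ne0$. Proposition \ref{prop:first} gives parametrisations $\xi_n$ of level $(Q_n,\ell_n)$. Put $\kappa_n=\kappa(\xi_n)$, and apply Lemma \ref{lem:cheb} to the classes $\kappa_n\bmod X^{t-1}$ and the sets $Q_n\cup\{\ell_n\}$.

In case (a), Proposition \ref{prop:second} produces a system of type $(r+1,t-1)$.

It remains to exclude case (b). Fix $m$. For almost all $n$ we then have
\[
(u-1)\kappa_n\bmod p^m=X^{t-1}\kappa^\flat\quad\text{with}\quad\kappa^\flat\in H^1(K,L(\hat\chi)/p^m).
\]
On a subgroup of $G_K$ that acts trivially on the coefficients, this is an equality of homomorphisms. So $\kappa^\flat$ is unramified outside $\Sigma\cup Q_n\cup\{\ell_n\}$, and it satisfies \eqref{eq:ordinary} at $Q_n\cup\{\ell_n\}$.

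The local invariants of $\kappa^\flat\cup s$ add up to zero. They vanish above $\Sigma$ and wherever both classes are unramified. At $\ell\in Q_n\cup\{\ell_n\}$ the invariant is $\pm\langle\kappa^\flat(\sigma_\ell),s(F_\ell^2)\rangle$. By \eqref{eq:ordinary}, twice this is $\pm2e_-\kappa^\flat(\sigma_\ell)v_\ell(s)$. For almost all $n$ we have $v_\ell(s)\equiv0\bmod p^m$ at every $\ell\in Q_n$, so only $\ell_n$ remains. Multiplying by $X^{t-1}$ and using Proposition \ref{prop:first}, we obtain
\[
2(u-1)C_1\,P\cdot\lim v_{\ell_n}(s)\equiv0\bmod p^m .
\]
The left side is a non-zero element of $R_t$ independent of $m$. This is a contradiction.
\end{proof}

\subsection{Local conditions at $p$ for critical characters}
We call $\chi$ \emph{critical} for $f$ if $|j|<k/2$. For such characters we can control our classes at $p$ by the following theorem of T.~Liu \cite{Liu07}, valid for every $p$.

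\emph{Let $F/\Q_p$ be finite and let $\mathcal E$ be a lattice in a $p$-adic representation of $G_F$. Suppose that each $\mathcal E/p^m$ is a quotient of a lattice in a semistable representation, with Hodge--Tate weights in an interval independent of $m$. Then $\mathcal E[1/p]$ is semistable.}

\begin{theorem}\label{thm:rank0}
Suppose that $\chi$ is critical, that $\hat\chi^4\ne1$, and that the toric period against $\chi$ is non-zero on $\pi^B$. Then $\BK(K,V_{f,\chi})=0$.
\end{theorem}

\begin{proof}
Choose $\phi$, $v$ and $H$ as in \eqref{eq:period}. Let $U_p^0\supset H$ be a compact open subgroup fixing $\phi$, and let $\cV_0\ni v$ be a $U_p^0$-stable lattice. Scale $\phi$ so that $\varphi_w$ is $\cO$-valued for all $w\in\cV_0$. The reductions of $\varphi_v$ form a system of type $(0,1)$.

Suppose that $s$ is a non-zero Selmer class, and repeat the proof of the claim above with $r=0$ and $t=1$. We are in case (b), with $\kappa^\flat=(u-1)\kappa_n$. By \eqref{eq:pure}, the only new term in the sum of invariants is the one at $p$. The groups $H^1(K_p,L(\hat\chi)/p^m)$ are finite, so the localisations of the $\kappa_n$ have a limit $\kappa_p\in H^1(K_p,L(\hat\chi))$. If $\kappa_p$ lies in $H^1_g=H^1_f$, the new term tends to zero and we reach the same contradiction. We show that it does.

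Fix $n$, and take $U_p$ normal in $U_p^0$ and acting trivially on $\cV_0/p^n$. Let $Y\to Y^0$ be the corresponding \'etale cover of Shimura curves for $B_{(\ell_n)}$. Let $J$ be the Jacobian of $Y$, and let $\mathscr V$ be the local system on $Y^0$ attached to $\cV_0$. By Remark \ref{rmk:linear}, the formula $\Xi(y\otimes w)=\xi_{\varphi_w}(y)$ defines a Galois-equivariant map
\[
\Xi\colon J[p^n]\otimes_{\Z_p[U_p^0]}\cV_0\to L/p^n .
\]
The trace gives a map $\beta$ from the same module to $H^1(Y^0_{\bar\Q},\mathscr V/p^n(1))$. By the Hochschild--Serre spectral sequence in homology, the kernel and cokernel of $\beta$ are subquotients of $H_*(U_p^0/U_p,H_0(Y_{\bar\Q})\otimes\cV_0/p^n)$. They are therefore killed by $\eta$. So we can define an equivariant map $\Xi'$ on the target of $\beta$ by
\[
\Xi'(y)=\eta_f\Xi(y')\quad\text{whenever }\beta(y')=\eta y .
\]
It satisfies $\Xi'\beta=\eta_f^2\Xi$. The torsion of $H^1(Y^0_{\bar\Q},\mathscr V(1))$ comes from an $H^0$, so it is also killed by $\eta$. Thus $\Xi'$ induces a map $\mathbb H\to L/p^n$, where $\mathbb H$ is the torsion-free quotient of that group.

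Let $K_0=K_\infty^H$. By \eqref{eq:period} and Shimura reciprocity, the pair $(x(a),v)$ defines a $G_{K_0}$-invariant zero-cycle on $Y^0$ with coefficients in $\mathscr V(\hat\chi)$. The cycle $\sum_a\hat\chi(a)\eta(x(a),v)$ is homologically trivial. Let $Z$ be its support and $\mathrm{AJ}\in H^1(K_0,\mathbb H(\hat\chi))$ its Abel--Jacobi class. Gysin sequences are compatible with the trace, so $\Xi'_*\mathrm{AJ}$ restricts to $\pm\eta_f^2\kappa_\infty$ over $K_\infty$. The kernel of restriction is killed by $u-1$, and hence
\begin{equation}\label{eq:AJ}
(u-1)\eta_f^2\,\kappa_n|_{K_0}=\pm(u-1)^2\,\Xi'_*\mathrm{AJ}.
\end{equation}

The constituents of $\mathbb H[1/p]$ come from newforms of weight $k$ whose component at $p$ has $U_p^0$-invariants. Only finitely many inertial types occur. By \cite{Sai97}, there is a finite extension $F$ of a $p$-adic completion of $K_0$, independent of $n$, over which these constituents and $\hat\chi$ are semistable.

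The extension defined by $\mathrm{AJ}$ is a subquotient of $H^1((Y^0-Z)_{\bar\Q},\mathscr V(1))(\hat\chi)$. Rationally and up to twist, this group occurs in the cohomology of a smooth variety, namely a power of the universal abelian surface over a finite cover of $Y^0-Z$. So the extension is potentially semistable \cite{Kis02}. Its constituents are semistable over $F$, so it is itself semistable over $F$. Its Hodge--Tate weights are bounded independently of $n$.

A push-out of this extension along a map $\mathbb H\to L/p^m$ is a quotient of its direct sum with $L(\hat\chi)$. By \eqref{eq:AJ}, Liu's theorem applies to the extension defined by $(u-1)\eta_f^2\kappa_p|_F$. Hence $\kappa_p\in H^1_g$.
\end{proof}

\section{The relevant $p$-adic $L$-functions}\label{sec:L}

From now on Assumption \ref{ass} is in force, and $B$ is the algebra of the introduction. Write $\cO_{K_p}=\Z_p[\theta]$. We identify $B_p$ with $\End_{\Q_p}(K_p)$, and use the basis $(b_1,b_2)=(\theta,1)$. Put $\varsigma_n=\mathrm{diag}(p^n,1)$. For $n\ge1$, the elements $1+p^nb\theta$ with $0\le b<p$ represent $H_n/H_{n+1}$, and
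\begin{equation}\label{eq:matrix}
\varsigma_n^{-1}(1+p^nb\theta)\varsigma_n=
\begin{pmatrix}1+p^nb(\theta+\bar\theta)&b\\-p^{2n}b\theta\bar\theta&1\end{pmatrix}\qquad(b\in\Z_p).
\end{equation}

\subsection{Theta elements of finite slope}\label{sec:finiteslope}
Let $z\colon\bT(\Q_p)\to E^\times$ be the character $h\mapsto h/\bar h$. Let $w,\bar w\in b_1+Eb_2$ be the eigenvectors on which $h\in K_p^\times$ acts by $h$ and $\bar h$. For $|i|\le k_0$, the vector $v_i=w^{k_0-i}\bar w^{k_0+i}\in\cV$ satisfies $hv_i=z(h)^{-i}v_i$.

Suppose that $p\nmid N$. Let $\alpha$ be a root of the Hecke polynomial of $f$ at $p$ with $\ord_p\alpha<k-1$; there is always one. Let $\phi\in\pi^B$ be Iwahori-invariant at $p$, with
\[
\sum_{b\bmod p}\phi\big(g\begin{psmallmatrix}p&b\\0&1\end{psmallmatrix}\big)=\alpha p^{-k_0}\phi(g).
\]

\begin{proposition}\label{prop:slope}
There is a distribution $\Theta_\phi$ of order $\ord_p\alpha$ on $\sG$ such that
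\begin{equation}\label{eq:CH}
\Theta_\phi(\hat\nu)=(p^{k_0}/\alpha)^n\sum_{a\in\sG/H_n}\hat\nu(a)\langle a_pv_i,\phi(a\varsigma_n)\rangle
\end{equation}
for every character $\hat\nu$ equal to $z^i$ on $H_n$, with $|i|\le k_0$ and $n\ge n_0$. Its Taylor series $\Theta_\phi(\bchi)\in E[\![X]\!]$ is a theta element.
\end{proposition}

\begin{proof}
For $g\in[\bG]$, $h\in H$, $n\ge n_0$ and $|i|\le k_0$, put
\[
\mu_g(z^i1_{hH_n})=(p^{k_0}/\alpha)^n\langle g_pv_i,\phi(gh\varsigma_n)\rangle .
\]
By \eqref{eq:matrix} and the eigenvalue equation, this is well defined and additive in $hH_n$. As a function of $g$ it is an eigenfunction. Also $\mu_{gh}(F)=\mu_g(F(h^{-1}\,\cdot))$ for $h\in H$.

For $0\le r\le2k_0$, the function $z^{-k_0}(z-1)^r$ corresponds to the vector $w^{2k_0-r}(\bar w-w)^r$. This vector is divisible by $b_2^r$, so its image under $\varsigma_n^{-1}$ has size $O(|p|^{n(r-k_0)})$. The function $g\mapsto g_p^{-1}\phi(g)$ is continuous on $[\bG]$, hence bounded. Therefore
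\[
\mu_g\big(z^{-k_0}(z-z(h))^r1_{hH_n}\big)=O\big(|p|^{n(r-\ord_p\alpha)}\big),
\]
uniformly in $g$ and $h$.

We now apply the construction of Amice--V\'elu and Vishik. For a locally analytic function $F$ on $H$, replace $z^{k_0}F$ on each coset of $H_n$ by a Taylor polynomial of degree $2k_0$ in $z$. Successive Riemann sums differ by $O(|p|^{n(k-1-\ord_p\alpha)})$. So they converge, uniformly in $g$, to a limit $\mu_g(F)$ that is independent of the choices. Put $\Theta_\phi(F)=\sum_{a\in\sG/H}\mu_a(F(a\,\cdot))$. This satisfies \eqref{eq:CH}. Finally $\Phi(g)=\mu_g(\bchi|_H)$ is a family, and $P(\Phi)=\Theta_\phi(\bchi)$.
\end{proof}

\begin{rmk}\label{rmk:CH}
If $\alpha$ is a unit, then $\Theta_\phi$ is a measure, determined by \eqref{eq:CH} with $i=0$. This is the formula that defines the theta element of \cite[\S4]{CH18}. There $\phi$ is the $p$-stabilised new vector, translated by the prime-to-$p$ part of a Gross point. Taking a Gross point of the tame conductor of $\chi$, we see that the number in \eqref{eq:Mar} is a non-zero multiple of $\Theta_\phi(\hat\chi^{\pm1})$. The sign depends on conventions, and is immaterial since $\chi$ and $\chi^{-1}$ have isomorphic Selmer groups.
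\end{rmk}

\subsection{Non-vanishing of toric periods}
Let $\mathcal C$ be the maximal compact subgroup of $\bT(\A_f^p)$. Let $\Pi$ be the space of $E$-valued eigenfunctions with $\varphi(gc)=\hat\chi(c)^{-1}\varphi(g)$ for $c\in\mathcal C$. It is an admissible unitary Banach representation of $\bG(\Q_p)=\mathrm{PGL}_2(\Q_p)$.

By the choice of $B$ and the Tunnell--Saito theorem, $\Hom_{K_q^\times}(\pi^B_q\otimes\chi_q,\C)\ne0$ for every prime $q$. So some $\phi\neq0$ in $\pi^B$ transforms under $\mathcal C$ by $\chi^{-1}$. We take $U^p$ small enough to fix $\phi$. Then $\Pi$ contains the functions \eqref{eq:classical} attached to $\phi$.

We use the following consequence of Ratner's theorem \cite[\S3]{Cor02}; see also \cite{Vat02,CV05}. \emph{If $\Gamma_1,\dots,\Gamma_r$ are pairwise non-commensurable cocompact lattices in $G^+=\mathrm{PSL}_2(\Q_p)$, then the diagonal image of $G^+$ is dense in $\prod_i\Gamma_i\backslash G^+$.}

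\begin{lemma}\label{lem:ratner}
Let $\Pi_1\subset\Pi$ be a non-zero $\bG(\Q_p)$-stable subspace. The functions
\[
F_\varphi(a)=\sum_{\tau\in\Delta}\hat\chi(\tau)\varphi(\tau a),\qquad\varphi\in\Pi_1,
\]
form an infinite-dimensional space of functions on $\sG$.
\end{lemma}

\begin{proof}
Consider the homomorphism $\sG\to\bT(\Q_p)/\bT(\Q)$. Its kernel is $\bT(\A_f^p)/(U^p\cap\bT(\A_f^p))$, which meets $\Delta$ in the image $\Delta_0$ of $\mathcal C$. As $\bT(\Q)$ is countable, we can choose a topological generator $h$ of $H$ whose image has infinite order.

Suppose the space is finite-dimensional. Then translation by $h$ satisfies a non-zero polynomial $\sum c_ih^i$ on it. For all $\varphi\in\Pi_1$, $a\in\bT(\A_f)$ and $g\in G^+$ we get
\begin{equation}\label{eq:relation}
\sum_i\sum_{\tau\in\Delta/\Delta_0}c_i\hat\chi(\tau)\varphi(\tau h^iag)=0 .
\end{equation}
By strong approximation, the $G^+$-orbits on $[\bG]/U^p$ are the fibres of the reduced norm. The stabiliser of $b\in\bT(\A_f)$ is a cocompact lattice with commensurator $b_p^{-1}\bG(\Q)b_p$. The points $\tau h^ia$ are distinct in $\bT(\Q_p)/\bT(\Q)$, so their stabilisers are pairwise non-commensurable.

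By density, \eqref{eq:relation} remains true when $g$ varies independently in each term. So $\varphi$ is constant on the orbit of $\tau h^ia$ whenever $c_i\ne0$. Since $T_{q_1}$ preserves the orbit, $\eta_f\varphi=\eta\varphi$ vanishes on it. As $a$ and $\varphi$ are arbitrary, $\Pi_1$ vanishes on the image of $\bT(\A_f)\bG(\Q_p)$.

This image is all of $[\bG]/U^p$. Indeed $\Q_{>0}\mathrm N(\A_{K,f}^\times)$ has index two in $\A_f^\times$, and it does not contain $\Q_p^\times$ because $p$ is not split. Hence $\Pi_1=0$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:base}
There is an anticyclotomic character $\nu$, critical for $f$, such that $\hat\nu/\hat\chi$ factors through $\Gamma^-$, $\hat\nu^4\ne1$, and the toric period against $\nu$ is non-zero on $\pi^B$. It satisfies $\BK(K,V_{f,\nu})=0$.
\end{corollary}

\begin{proof}
Let $\Pi_1$ be generated by the functions \eqref{eq:classical}. Each $F_\varphi$ is a finite linear combination of characters $\hat\nu^{-1}$, with $\nu$ critical and $\hat\nu|_\Delta=\hat\chi|_\Delta$. The coefficients are toric periods of vectors of $\pi^B$. By the lemma infinitely many $\nu$ occur, and only finitely many have $\hat\nu^4=1$. The last assertion is Theorem \ref{thm:rank0}.
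\end{proof}

\subsection{Bounded theta elements for arbitrary slope}
Much more precise results than the next lemma were obtained by Morra \cite{Mor14}. We give a short proof that works for all $p$.

\begin{lemma}\label{lem:modp}
A smooth $\bar\F_p$-representation of $\mathrm{PGL}_2(\Q_p)$ of finite length has finite-dimensional $H$-invariants.
\end{lemma}

\begin{proof}
The conclusion means that the dual is finitely generated over $\bar\F_p[\![H]\!]$, so it passes to quotients and extensions. By \cite{BL94}, every irreducible representation is a quotient of some $\mathcal I/(\mathsf t-\lambda)\mathcal I$. Here $\mathcal I$ is compactly induced from an irreducible representation $\sigma$ of $\mathrm{PGL}_2(\Z_p)$, $\mathsf t$ is its Hecke operator, and $\mathsf t-\lambda$ is injective.

Write $\mathcal I=\bigoplus_y\sigma_y$, a sum over the vertices of the tree. Then $\mathsf t$ is a sum of maps $\sigma_y\to\sigma_{y'}$ over the oriented edges. Each of them identifies the line of coinvariants of $\sigma_y$ with the line of invariants of $\sigma_{y'}$, both taken for the pro-$p$ Iwahori subgroup of the edge.

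The quotient of the tree by $H$ is a finite graph with finitely many half-lines $(y_n)$ attached, where $y_n$ has stabiliser $H_n$. By \eqref{eq:matrix}, $H_n$ acts on $\sigma_{y_n}$ through the full unipotent subgroup of $\mathrm{PGL}_2(\F_p)$ that fixes the inward edge. So each $y_n$ contributes one line to $\mathcal I^H$ and one line to $H^1(H,\mathcal I)=\mathcal I_H$.

In $\sigma$, the invariants of one unipotent subgroup map isomorphically to the coinvariants of any other. Hence the component $y_n\to y_{n+1}$ of $\mathsf t$ is non-zero on $\mathcal I^H$, and the component $y_{n+1}\to y_n$ is non-zero on $\mathcal I_H$. So $\mathsf t-\lambda$ has finite-dimensional cokernel on $\mathcal I^H$ and finite-dimensional kernel on $\mathcal I_H$. The long exact cohomology sequence gives the lemma.
\end{proof}

\begin{proposition}\label{prop:exist}
There is a family $\Phi$ with values in $\cO[\![X]\!]$ such that $P(\Phi)\ne0$.
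\end{proposition}

\begin{proof}
As $\Pi$ is admissible and non-zero, it contains an irreducible closed subrepresentation $\Pi_1$. After enlarging $E$ we may take $\Pi_1$ absolutely irreducible \cite{DS13}. By a theorem of Colmez, Dospinescu and Pa\v sk\=unas \cite{CDP14}, valid for all $p$, the unit ball $\Pi_1^0$ of such a representation has finite length modulo $p$. By Lemma \ref{lem:modp} and Nakayama's lemma, $\mathcal M=\Hom_\cO(\Pi_1^0,\cO)$ is finitely generated over $\cO[\![H]\!]$.

Let $\mathrm{ev}_g\in\mathcal M$ be evaluation at $g$. It depends continuously on $g$, and $\mathrm{ev}_gh=\mathrm{ev}_{gh}$. View $\cO[\![X]\!]$ as an $\cO[\![H]\!]$-algebra through $\bchi^{-1}$. It is free, with basis the $\bchi(b)$ for $b$ in a set of representatives of $\sG/\Delta H$. Consider
\[
\vartheta=\sum_{a\in\sG/H}\mathrm{ev}_a\otimes\bchi(a)
=\sum_b\Big(\sum_{\tau\in\Delta}\hat\chi(\tau)\mathrm{ev}_{\tau b}\Big)\otimes\bchi(b)
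\in\mathcal M\otimes_{\cO[\![H]\!]}\cO[\![X]\!].
\]
Suppose that $\vartheta$ is torsion. By Weierstrass preparation, a non-zero polynomial in a generator of $H$ then kills all the inner sums, and hence all the $F_\varphi$ with $\varphi\in\Pi_1$. The continuous functions on $\sG$ killed by such a polynomial form a finite-dimensional space. This contradicts Lemma \ref{lem:ratner}.

So there is an $\cO[\![X]\!]$-linear form $\mu$ with $\mu(\vartheta)\ne0$. Take $\Phi(g)=\mu(\mathrm{ev}_g\otimes1)$.
\end{proof}

\section{The parity of the Selmer rank}\label{sec:parity}

Fix $\nu$ as in Corollary \ref{cor:base}. Let $\mathcal B$ be the Tate algebra of a closed disc in $|X|<1$ that contains $\hat\chi$ and $\hat\nu$, and let $\mathcal F$ be its fraction field. Put
\[
I=\Ind_K^\Q\mathcal B(\bchi),\qquad W=V\otimes I,\qquad\cH=H^1(\Q_p,W).
\]
The representation $I$ is orthogonal. So $W$ is symplectic, and the cup product on $\cH$ is symmetric. Below, $x$ stands for either $\chi$ or $\nu$, and $\varpi$ is a local parameter of $\mathcal B$ at $x$.

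Galois cohomology and the cohomology of $(\varphi,\Gamma)$-modules over $\mathcal B$ are finitely generated and commute with derived base change \cite{Pot13,KPX14}. By \eqref{eq:pure}, the completion $\hat\cH$ of $\cH$ at $x$ is a unimodular quadratic $E[\![\varpi]\!]$-module of rank four, and $\hat\cH/\varpi^i=H^1(\Q_p,W/\varpi^i)$.

\subsection{Orientations}
A Lagrangian $\cL$ in a non-degenerate quadratic space of dimension four defines an \emph{orientation}
\[
o(\cL)=l_1\wedge l_2\wedge l_1'\wedge l_2',
\]
where $l_1,l_2$ is a basis of $\cL$ and $\langle l_i,l'_{i'}\rangle=\delta_{ii'}$. The two families of Lagrangians give opposite orientations, so that
\begin{equation}\label{eq:families}
o(\cL')=(-1)^{\dim\cL\cap\cL'}o(\cL).
\end{equation}
An orientation $o$ of $\cH\otimes\mathcal F$ has norm one. It therefore generates $\bigwedge^4\hat\cH$ and has a value $o(x)$. We define a sign $\mathrm{sg}_f(o,x)$ by
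\[
o\big(H^1_f(\Q_p,W_x)\big)=\mathrm{sg}_f(o,x)\,o(x).
\]
The product $\mathrm{sg}_f(o,\chi)\,\mathrm{sg}_f(o,\nu)$ does not depend on $o$.

The next lemma is the argument of Flach \cite{Fla90} and Howard \cite[\S1.4]{How04}, with coefficients of characteristic zero.

\begin{lemma}\label{lem:flach}
Let $\cL\subset\hat\cH$ be a Lagrangian direct summand. Let $S_i\subset H^1(G_{\Q,\Sigma},W/\varpi^i)$ be the space of classes whose localisation lies in $\cL/\varpi^i$. Then $\dim S_1$ has the same parity as the rank of $\varprojlim S_i$.
\end{lemma}

\begin{proof}
Write $a\mapsto\bar a$ for the map $S_i\to S_1$ and $S^{(i)}$ for its image. Its kernel is $\varpi S_{i-1}$. For large $i$, the dimension of $S^{(i)}$ is the rank of $\varprojlim S_i$. It suffices to show that each $S^{(i)}/S^{(i+1)}$ has even dimension.

Cohomology with compact support is computed by pairs $(y,y')$ of a global cochain and a collection of local cochains at $\Sigma$, with $d(y,y')=(dy,y-dy')$. Let $a\in S_i$ be a cocycle. Lift it to a global cochain $\tilde a$ with values in $W/\varpi^{i+1}$. Lift it also to local cocycles $a_{\mathrm{loc}}$, whose class at $p$ lies in $\cL/\varpi^{i+1}$. Write $d\tilde a=\varpi^ia'$ and $\tilde a-a_{\mathrm{loc}}=\varpi^ia''$. The pair $(a',a'')$ defines an element
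\[
\partial_ia\in H^2_c(G_{\Q,\Sigma},W_x)/\mathrm{im}(\cL/\varpi)=S_1^*,
\]
where the equality is Poitou--Tate duality. It vanishes exactly when $a$ lifts to $S_{i+1}$. Also $\partial_i(\varpi a)=\partial_{i-1}a$ for $a\in S_{i-1}$. Putting $N_i=\partial_iS_i$ and $N_0=0$, we get $S^{(i)}/S^{(i+1)}\cong N_i/N_{i-1}$.

Let $a,b\in S_i$. Let $\gamma$ and $\gamma_{\mathrm{loc}}$ be the coefficients of $\varpi^i$ in $\tilde a\cup\tilde b$ and $a_{\mathrm{loc}}\cup b_{\mathrm{loc}}$. Then
\[
(a',a'')\cup\bar b-\bar a\cup(b',b'')
=(a'\cup\bar b-\bar a\cup b',\ a''\cup\bar b+\bar a\cup b'')
=d(\gamma,0)-(0,\gamma_{\mathrm{loc}}).
\]
This is a coboundary, by \eqref{eq:pure} and the isotropy of $\cL$. The cup product is graded commutative and the form on $W$ is alternating. Hence $(\partial_ia)(\bar b)=-(\partial_ib)(\bar a)$.

Suppose by induction that $N_{i-1}$ is the annihilator of $S^{(i)}$, which is true for $i=1$. Then $(\partial_ia)(\bar b)$ is an alternating form on $S^{(i)}$ with kernel $S^{(i+1)}$. So $S^{(i)}/S^{(i+1)}$ has even dimension. Moreover $N_i$ kills $S^{(i+1)}$, and it is the full annihilator by a count of dimensions.
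\end{proof}

\begin{proposition}\label{prop:global}
There is an orientation $o_f$ of $\cH\otimes\mathcal F$ such that, for $x\in\{\chi,\nu\}$,
\[
\mathrm{sg}_f(o_f,x)=(-1)^{\dim\BK(K,V_{f,x})}.
\]
The same holds for any newform $f'$ of even weight and trivial character with $\BK(K,V_{f',\nu})=0$.
\end{proposition}

\begin{proof}
The strict Selmer group at $\nu$ is zero. By Poitou--Tate duality and the Euler characteristic formula, $H^2(G_{\Q,\Sigma},W_\nu)=0$, and $H^1(G_{\Q,\Sigma},W_\nu)$ is a plane in $H^1(\Q_p,W_\nu)$. So $H^1(G_{\Q,\Sigma},W)\otimes\mathcal F$ embeds as a plane $\cL_{\mathrm{gl}}$ in $\cH\otimes\mathcal F$. This plane is isotropic by global reciprocity. Put $o_f=o(\cL_{\mathrm{gl}})$.

By Hensel's lemma, $H^1_f(\Q_p,W_x)$ lifts to a Lagrangian direct summand $\cL\subset\hat\cH$. In Lemma \ref{lem:flach}, $S_1$ is then the Bloch--Kato Selmer group. The rank of $\varprojlim S_i$ is the dimension of $\cL\cap\cL_{\mathrm{gl}}$ over $E(\!(\varpi)\!)$. Now apply \eqref{eq:families}.
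\end{proof}

\subsection{Changing the weight}
For a de Rham $(\varphi,\Gamma)$-module $\cD$ over $E$ there is a functorial map
\[
\exp\colon\DdR(\cD)/\mathrm{Fil}^0\to H^1(\cD),
\]
which extends that of Bloch and Kato \cite{Nak14}. Call $\cD$ \emph{generic} if $\mathbf D_{\mathrm{cris}}^{\varphi=1}$ vanishes for $\cD$ and for its Tate dual. Then $H^0(\cD)=H^2(\cD)=0$, $\dim H^1(\cD)$ is the rank of $\cD$, and $\exp$ is injective with image $H^1_f(\cD)$. Genericity depends only on $\cD[1/t]$, where $t$ now denotes Fontaine's period. The module attached to $W_x$ is generic by purity. We use the same letter for $I$ and its $(\varphi,\Gamma)$-module.

Let $f'$ be a newform of even weight and trivial character with $\pi'_p\cong\pi_p$. Let $D_1$ and $D_2$ be the $(\varphi,\Gamma)$-modules of $V$ and of its analogue for $f'$. By \cite{Sai97,Ber08} we may identify $D_1[1/t]$ with $D_2[1/t]$, and we scale the alternating forms so that they agree. Put $D_0=D_1\cap D_2$, $\cD_i=D_i\otimes I$ and $\cH_i=H^1(\cD_i)$. The three modules $\cD_{i,x}$ are generic and have the same $\DdR$. Their subspaces $\mathrm{Fil}^0$, which we call $F_i$, satisfy $F_0=F_1\cap F_2$. Put $r(x)=2-\dim F_0$.

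\begin{lemma}\label{lem:modify}
The maps $\cH_0\otimes\mathcal F\to\cH_i\otimes\mathcal F$ are bijective isometries. For any orientation $o$ of this space,
\[
\mathrm{sg}_f(o,x)=(-1)^{r(x)}\,\mathrm{sg}_{f'}(o,x).
\]
\end{lemma}

\begin{proof}
Complete at $x$, write $r=r(x)$, and let $i\in\{1,2\}$. All three completed modules are free of rank four. So the kernel and cokernel of $\hat\cH_0/\varpi^n\to\hat\cH_i/\varpi^n$ have the same dimension. The kernel is $H^0$ of the torsion module $(D_i/D_0)\otimes I/\varpi^n$.

By changing the Hodge filtration one step at a time, we filter $D_i/D_0$ by pieces that are killed by $t$ and have a single Sen weight $w\in\Z$. The Sen operator of $I$ is diagonalisable, with eigenvalues $\pm\omega$, where $\omega-\omega(x)$ is a local parameter at $x$. The $H^0$ of a torsion module is bounded by the kernel of its Sen operator \cite[\S3]{Liu08}. So, for every $n$, a piece contributes at most the number of zeros among $w\pm\omega(x)$. This number is also the increase in $\dim\mathrm{Fil}^0$ at that step, so the total is $\dim F_i/F_0=r$. It follows that $\hat\cH_0$ is a sublattice of $\hat\cH_i$ of colength at most $r$. This proves the first assertion.

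The subspaces $\exp(F_1/F_0)$ and $\exp(F_2/F_0)$ of $\hat\cH_0/\varpi$ have dimension $r$ and meet trivially. The $i$th one maps to zero in $\hat\cH_i/\varpi$. Hence $\hat\cH_i/\hat\cH_0$ has dimension $r$ and is killed by $\varpi$, and $\varpi\hat\cH_i/\varpi\hat\cH_0=\exp(F_i/F_0)$. In particular $\hat\cH_1\cap\hat\cH_2=\hat\cH_0$.

By the theory of elementary divisors for unimodular lattices, there are orthogonal hyperbolic pairs $(l_a,l_a')$, for $1\le a\le r$, and a unimodular lattice $\cH'$ such that
\[
\hat\cH_1=\langle l_a,l'_a\rangle_a\perp\cH',\qquad
\hat\cH_2=\langle\varpi^{-1}l_a,\varpi l'_a\rangle_a\perp\cH'.
\]
The two Lagrangians $H^1_f(\cD_{i,x})$ are images of the same subspace $H^1_f(\cD_{0,x})$ of $\hat\cH_0/\varpi$. They are therefore the reductions of $\langle l_a\rangle_a\oplus\cL'$ and $\langle\varpi l_a'\rangle_a\oplus\cL'$, for a single Lagrangian $\cL'\subset\cH'$. Over $E(\!(\varpi)\!)$ these meet in dimension $2-r$, and \eqref{eq:families} gives the formula.
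\end{proof}

We obtain a suitable $f'$ from a simple case of Jacquet's relative trace formula \cite{Jac86}, in the manner of the globalisation argument of \cite{PS08}.

\begin{lemma}\label{lem:aux}
Suppose that $\pi_p$ is supercuspidal, and let $k'>2|j|$ be even. There is a newform $f'$ of weight $k'$ and trivial character such that $\pi'_p\cong\pi_p$ and the toric periods against $\chi$ and $\nu$ are both non-zero on $\pi'^B$.
\end{lemma}

\begin{proof}
The characters $\chi_p^{\pm1}$ occur in $\pi_p$ because $\epsilon_p=+1$, and $\nu_p^{\pm1}$ occur by Corollary \ref{cor:base}. The characters $\chi_\infty^{\pm1}$ and $\nu_\infty^{\pm1}$ occur in the representation of $\bG(\mathbb R)$ of dimension $k'-1$. So for $v\in\{p,\infty\}$ these representations have non-zero, compactly supported matrix coefficients $c_v$ with
\[
c_v(a^{-1}gb)=\chi_v(a)^{-1}\nu_v(b)c_v(g)\qquad(a,b\in\bT(\Q_v)).
\]
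For $g\in B^\times$, let $\iota(g)=\Nrd(g_K)/\Nrd(g)$, where $g_K$ is the orthogonal projection of $g$ to $K$. This is a $\bT\times\bT$-invariant regular function on $\bG$. Its fibres over values other than $0$ and $1$ are $\bT\times\bT$-torsors. By weak approximation, there is $\gamma\in\bG(\Q)$ with $\iota(\gamma)\ne0,1$ and $c_p(\gamma)c_\infty(\gamma)\ne0$.

Let $c$ be the product of $c_pc_\infty$ and the characteristic function of a small compact open neighbourhood of $\gamma$ in $\bG(\A_f^p)$. Consider
\[
\iint_{(\bT(\Q)\backslash\bT(\A))^2}\ \sum_{\gamma'\in\bG(\Q)}c(a^{-1}\gamma'b)\,\chi(a)\nu(b)^{-1}\,da\,db .
\]
Since $\Q$ is discrete in $\A$, for a small enough neighbourhood only the $\gamma'$ with $\iota(\gamma')=\iota(\gamma)$ contribute. They form one free orbit of $\bT(\Q)^2$. The integral thus unfolds to the orbital integral at $\gamma$. This is non-zero for a small enough neighbourhood, because the integrand is then constant on its support.

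On the spectral side the integral is a finite sum. It runs over automorphic representations of $\bG(\A)$ with the prescribed components at $p$ and $\infty$, and each term is a $\chi$-period times the conjugate of a $\nu$-period. So one of these representations has both periods non-zero. Let $f'$ be the newform of its Jacquet--Langlands transfer.
\end{proof}

\subsection{The change of sign}

\begin{proposition}\label{prop:local}
For any orientation $o$ of $\cH\otimes\mathcal F$ we have $\mathrm{sg}_f(o,\chi)\,\mathrm{sg}_f(o,\nu)=-1$.
\end{proposition}

\begin{proof}
\emph{Suppose that $\pi_p$ is not supercuspidal.} The Weil--Deligne representation of $V$ at $p$ then has a stable line of Frobenius slope at most $-1/2$. By \cite{Ber08}, it gives a saturated submodule $D^+$ of rank one in the $(\varphi,\Gamma)$-module of $V$. Weak admissibility forces its Hodge--Tate weight to be $k/2$. Let $D^-$ be the quotient, and put $\cD^\pm=D^\pm\otimes I$. These two modules are Tate dual to each other.

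The modules $\cD_x^\pm$ are generic. For a principal series this follows from purity. If $\pi_p$ is the Steinberg representation twisted by $\mu$, it can fail only when the component of $x$ at $p$ is $\mu\circ\mathrm N$. But that character does not occur in $\pi_p$, whereas $\chi_p$ and $\nu_p$ do.

So $H^1(\cD^+)$ is a Lagrangian direct summand of $\cH$ near both points, and we may take $o$ to be its orientation. By the functoriality and injectivity of $\exp$,
\[
H^1(\cD_x^+)\cap H^1_f(\Q_p,W_x)\cong\DdR(\cD_x^+)/\mathrm{Fil}^0 .
\]
The dimension of this space is the number of positive Hodge--Tate weights of $\cD_x^+$. If $x$ has infinity type $(-i,i)$, these weights are $k/2\pm i$. So the dimension is two at $\nu$ and one at $\chi$. Now apply \eqref{eq:families}.

\emph{Suppose that $\pi_p$ is supercuspidal.} Take $f'$ as in Lemma \ref{lem:aux}. Both $\chi$ and $\nu$ are critical for $f'$, so $\BK(K,V_{f',\chi})=\BK(K,V_{f',\nu})=0$ by Theorem \ref{thm:rank0}. Proposition \ref{prop:global} gives $\mathrm{sg}_{f'}(o,\chi)\,\mathrm{sg}_{f'}(o,\nu)=1$. By Lemma \ref{lem:modify}, it remains to see that $r(\chi)+r(\nu)$ is odd.

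At a critical point, $F_i$ is the tensor product of a line in $\DdR(V)$ with $\DdR(I_x)$. At $\chi$, which is not critical for $f$, the space $F_1$ is the tensor product of $\DdR(V)$ with a line in $\DdR(I_\chi)$. Hence $r(\nu)\in\{0,2\}$ and $r(\chi)=1$.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

By Propositions \ref{prop:global} and \ref{prop:local}, the dimensions of $\BK(K,V_{f,\chi})$ and $\BK(K,V_{f,\nu})$ have opposite parities. The second group is zero by Corollary \ref{cor:base}. This proves (i).

Since $j\ne0$, the character $\hat\chi$ has infinite order, and Theorem \ref{thm:strict} applies. Together with \eqref{eq:plus2} it gives
\[
\dim\BK(K,V_{f,\chi})\le2+2\ord_{X=0}\Theta .
\]
The left side is odd, so (ii) follows. By Remark \ref{rmk:CH}, this contains \eqref{eq:Mar}. Part (iii) is Proposition \ref{prop:exist}.\qed

\begin{proof}[Proof of Corollary \ref{cor:generic}]
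The characters in question fall into finitely many classes under twisting by characters of $\Gamma^-$. Fix $\chi$ in one class, and take $\Phi$ as in Proposition \ref{prop:exist}. Since $\Phi$ has values in $\cO[\![X]\!]$, we can re-expand it at any other $\chi'$ in the class, and the result is a family for $\chi'$. By Weierstrass preparation, $P(\Phi)$ has only finitely many zeros. If $\chi'$ is not one of them, Theorem \ref{thm:strict} and \eqref{eq:plus2} give $\dim\BK(K,V_{f,\chi'})\le2$. By Theorem \ref{thm:main}(i), the dimension is one.
\end{proof}

\end{document}
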